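# A Short Proof of the Edgeworth Expansions in Generalized Urn Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decomposable statistic in a generalized urn model is a sum of independent random variables conditioned on the value of a second, integer-valued sum. Mirakhmedov, Jammalamadaka and Mohamed obtained Edgeworth expansions of every order for its distribution function and, in the lattice case, for its point probabilities. We give a short proof of both expansions, with no additional hypotheses and no loss in the remainder terms. A triangle inequality and Taylor's formula yield a single pointwise estimate of the integrand in Bartlett's formula, and this estimate is integrated once. Apart from elementary analysis and Fourier inversion, only Esseen's smoothing inequality is quoted.

## 1. Introduction.

In many sampling and allocation problems, the observed frequencies are dependent only because their total is fixed. Let $\xi_1,\dots,\xi_N$ be independent non-negative integer-valued random variables (r.v.s), let $\zeta=\xi_1+\dots+\xi_N$, and suppose that $\mathsf P\{\zeta=n\}>0$. A *generalized urn model* (GUM) is a vector of frequencies with law

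$$\mathcal L(\eta_1,\dots,\eta_N)=\mathcal L(\xi_1,\dots,\xi_N\mid \zeta=n),$$

and a *decomposable statistic* (DS) is a sum

$$R=\sum_{m=1}^N f_m(\eta_m).$$

The kernels $f_m$ may be random. What matters is that the pairs $(f_m(\xi_m),\xi_m)$ are independent and that $R$ has the law of $\sum f_m(\xi_m)$ given $\zeta=n$. There are three standard examples.

**A. Sampling with replacement.** Poisson r.v.s $\xi_m\sim Poi(\upsilon p_m)$ give multinomial frequencies.

**B. Sampling without replacement.** Binomial r.v.s $\xi_m\sim Bi(\omega_m,\upsilon)$ give multivariate hypergeometric frequencies.

**C. The multicolor Pólya–Eggenberger urn.** This arises from negative binomial r.v.s $\xi_m\sim NB(d_m,\upsilon)$.

Fourier analysis of conditioned sums goes back to Bartlett (1938). It gave the central limit theorems of Erdős and Rényi (1959), Holst (1979) and Janson (2001), and the Berry–Esseen bounds of Quine and Robinson (1982), Mirakhmedov (1996) and Klein, Lagnoux and Petit (2019). Expansions of arbitrary order for a general DS are Theorems 3.3 and 3.4 of Mirakhmedov, Jammalamadaka and Mohamed (2014), which we call MJM and cite by the numbering of its arXiv version.

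The proof in MJM rests on three lemmas. Two are taken or adapted from Theorem 9.11 and Lemma 9.5 of Bhattacharya and Rao (1976), and the third comes from earlier work of Mirakhmedov. The error in Bartlett's integral is cut into four pieces, and the argument is then repeated on a second range of frequencies. The details for that range and for the lattice theorem are omitted.

The closest later work is Mirakhmedov (2026), which allows several GUMs and infinitely many cells. It also refines the remainder and removes the term $\min(B,\sqrt N)/M$ from the frequency cut-off (see Remark 3.1). Its theorems concern expansions of at most three terms with $n=E\zeta$. The joint characteristic function (ch.f.) is estimated there on three regions, with separate explicit computations for the function and its derivative.

Our aim is a complete proof of the two theorems of MJM, for every order, that avoids this apparatus. It has three ingredients.

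(i) The quantity $D=(\sum_m(1-|\psi_m|^2))^{1/2}$, where $\psi_m$ is the ch.f. of the $m$-th standardized pair, satisfies the triangle inequality. Decay of the ch.f. of $\zeta$ therefore passes to the joint ch.f. in one line.

(ii) All errors are measured by powers of one parameter $y$. Taylor's formula applies when $y\le 1/2$, and no cancellation is needed when $y>1/2$. This gives one estimate that is valid on the whole domain.

(iii) The expression $|f|+|\partial_t f|$ is submultiplicative, so a function and its derivative are handled by the same calculation.

These tools are classical. Subadditivity of the square root of a negative definite function can be found in Berg and Forst (1975), and Halász (1977) used inequalities of this kind for concentration functions. The symmetrization bound, the cumulant estimates and the dichotomy in (ii) are familiar from unconditioned sums; see Petrov (1975, Chapters V and VI) and Bhattacharya and Rao (1976, Chapter 2). We prove the forms we need. The normalization, the formal expansion and the passage from Bartlett's formula to smoothing are those of MJM. Our contribution is the short route through the estimates.

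Section 2 defines the expansion and states the estimate for the ch.f. Section 3 contains the theorems, and Section 4 specializes them to Examples A–C. The proofs are in the Appendix.

All bounds hold for fixed $n$ and $N$, so we drop these indices. The positive constants $c,C$ may change from line to line. They depend only on the numbers $s$ and $c_0$ introduced below.

## 2. Bartlett's formula and the expansion of the characteristic function of a DS.

Put

$$A=E\zeta,\qquad B^2=\operatorname{Var}\zeta,\qquad x=\frac{n-A}{B},\qquad \Lambda=\sum_m Ef_m(\xi_m),\qquad \gamma=\frac1{B^2}\sum_m \operatorname{cov}(f_m(\xi_m),\xi_m),$$

$$g_m=f_m(\xi_m)-Ef_m(\xi_m)-\gamma(\xi_m-E\xi_m),\qquad \sigma^2=\sum_m Eg_m^2,$$

$$Z_m=(X_m,Y_m)=\Big(\frac{g_m}{\sigma},\frac{\xi_m-E\xi_m}{B}\Big),\qquad \beta_j=\sum_mE|X_m|^j,\qquad \kappa_j=\sum_m E|Y_m|^j .$$

The standing assumptions are those of MJM: $B,\sigma>0$, $|x|\le c_0$, and $\beta_s,\kappa_s<\infty$ for an integer $s\ge3$. We write $r=s-2$ and $v=(t,\tau)\in\mathbb R^2$. The vectors $Z_m$ are independent, and the choice of $\gamma$ gives

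$$EZ_m=0,\qquad \sum_m E(v\cdot Z_m)^2=|v|^2. \tag{2.1}$$

The standardized statistic $S=(R-\Lambda-xB\gamma)/\sigma$ has the law of $\sum X_m$ given $\zeta=n$. Let $\varphi(t)=Ee^{itS}$ and

$$\psi_m(v)=Ee^{iv\cdot Z_m},\qquad \Psi=\prod_m\psi_m,\qquad \Theta(t)=\frac{e^{x^2/2}}{\sqrt{2\pi}}\int_{-\pi B}^{\pi B}e^{-i\tau x}\,\Psi(t,\tau)\,d\tau .$$

We have $\sum Y_m-x=(\zeta-n)/B$ and $\int_{-\pi B}^{\pi B}e^{i\tau(\zeta-n)/B}d\tau=2\pi B\,\mathrm I\{\zeta=n\}$. Hence $\Theta(t)$ is a positive constant times $E\,e^{it\sum X_m}\mathrm I\{\zeta=n\}$. This is Bartlett's formula:

$$\Theta(t)=\Theta(0)\,\varphi(t),\qquad \Theta(0)>0. \tag{2.2}$$

For $1\le j<r$, let $K_j(v)$ be the homogeneous part of degree $j+2$ in the Taylor expansion of $K=\sum_m\log\psi_m$ at the origin. Define polynomials $P_j,G_j,W_j$ as follows, where $\lambda$ is a formal variable:

$$\sum_{j\ge0}\lambda^jP_j=\exp\Big\{\sum_{1\le j<r}\lambda^jK_j\Big\},\qquad G_j(t)=\frac{e^{x^2/2}}{\sqrt{2\pi}}\int_{-\infty}^{\infty}P_j(t,\tau)\,e^{-i\tau x-\tau^2/2}\,d\tau, \tag{2.3}$$

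$$G_j(t)=\sum_{k=0}^{j}G_k(0)\,W_{j-k}(t). \tag{2.4}$$

Then $P_0=G_0=W_0=1$, and (2.4) says that $\sum\lambda^jW_j(t)$ is the quotient of $\sum\lambda^jG_j(t)$ by $\sum\lambda^jG_j(0)$.

Let $P,G,W$ be the sums of $P_j,G_j,W_j$ over $0\le j<r$. Thus $W$ is the polynomial $W_N^{(s)}(t,x_N)$ of MJM. (We absorb their factors $N^{-j/2}$. Their $Q_{j,N}$ are read as the coefficients of the reciprocal series, as in their (2.9) and in their proof.)

Put $w(t)=e^{-t^2/2}W(t)$, and let $\mathbb W$ be the function with $\mathbb W(-\infty)=0$ and $\int e^{itu}d\mathbb W(u)=w(t)$. It is obtained from $W$ by replacing $(it)^k$ with $(-1)^k\Phi^{(k)}(u)$, where $\Phi$ is the standard normal distribution function. The symmetry $K_j(-v)=\overline{K_j(v)}$ passes to $W$, so $\mathbb W$ is real. Also $\mathbb W(\infty)=W(0)=1$.

Finally, let

$$D(v)=\Big(\sum_m\big(1-|\psi_m(v)|^2\big)\Big)^{1/2},\qquad M=\inf_{0.3/\kappa_3\le|\tau|\le\pi B}D(0,\tau)^2,$$

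$$\Upsilon=\beta_s+\kappa_s+B^2e^{-M/8},\qquad T=\min\Big(\frac1{6\beta_3},\frac{\sqrt M}2\Big).$$

The range of the infimum is non-empty by Lemma A.1. In the notation of MJM, $M=M_N(0.3(B_N\kappa_{3,N})^{-1})$ and $\Upsilon=\Upsilon_{s,N}$.

**Proposition 2.1.** *There are constants $c,C$ such that, if $\Upsilon\le c$ and $|t|\le T$, then*

$$|\varphi(t)-w(t)|+|\varphi'(t)-w'(t)|\le C\,\Upsilon\rho(t),\qquad \text{where }\ \rho(t)=e^{-t^2/8}+e^{-(\sqrt M/2-|t|)^2/2}.$$

We shall use only that $\rho\le2$ and $\int\rho\le C$. For $|t|\le\sqrt M/3$ one has $\rho(t)\le2e^{-t^2/8}$, which is the weight in Proposition 2.1 of MJM.

## 3. Main results.

Let

$$\Delta=\sup_u\big|\mathsf P\{S<u\}-\mathbb W(u)\big|,\qquad \chi(a,b)=\int_{a\le|t|\le b}\Big|\frac{\varphi(t)}t\Big|\,dt,\qquad \bar\chi(a,b)=\int_{a\le|t|\le b}|\varphi(t)|\,dt .$$

Both integrals vanish if $a\ge b$. Neither theorem assumes that $\Upsilon$ is small.

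**Theorem 3.1.** *For every $b>0$,*

$$\Delta\le C(\Upsilon+b^{-1})+\chi(T,b).$$

*In particular, $\Delta\le C\Upsilon+\chi(T,\beta_s^{-1})$.*

**Theorem 3.2.** *Suppose that $R$ takes its values in $z_0+h\mathbb Z$, where $h>0$. For every $z$ in this lattice, with $u_z=(z-\Lambda-xB\gamma)/\sigma$,*

$$\Big|\frac\sigma h\,\mathsf P\{R=z\}-\mathbb W'(u_z)\Big|\le C\Upsilon+\bar\chi(T,\pi\sigma/h).$$

**Remark 3.1.** Theorems 3.3 and 3.4 of MJM are these bounds with $T$ replaced by $cT_N$, where

$$T_N=\min(\beta_3^{-1},\mathcal E^{-1}),\qquad \mathcal E=\frac1{\sqrt M}+\frac{\min(B,\sqrt N)}M .$$

We have $T_N/6\le T$, and $\chi,\bar\chi$ are non-increasing in their first argument. So both theorems of MJM follow, with $c=1/6$. For $s\le5$ and $x=0$, a cut-off of the form $c\min(\beta_3^{-1},\sqrt M)$, with a slightly different $M$, is due to Mirakhmedov (2026).

**Remark 3.2.** MJM bound the tail of $w$ by means of the inequality $e^{-cT_N^2}\le C\Upsilon$, which can fail. Take $N=q^3$ and $n=\lfloor A\rfloor$. Let $\xi_m$ be uniform on $\{0,1\}$ for $m\le q$ and uniform on $\{0,2\}$ otherwise, and let the $f_m$ be independent random signs. Then $B^2\sim N$, $B\kappa_3\to1$, and

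$$D(0,B\theta)^2=q\sin^2(\theta/2)+(N-q)\sin^2\theta .$$

Hence $cq\le M\le q$, so that both $\Upsilon$ and $T_N$ tend to zero as $q\to\infty$. Our argument reaches $|t|=\sqrt M/2$, where $e^{-t^2/2}$ equals the factor $e^{-M/8}$ in $\Upsilon$, and the difficulty does not arise.

## 4. Applications.

In the three standard examples, $M$ can be eliminated from the statements.

**Corollary 4.1.** *In Examples A, B and C, Theorems 3.1 and 3.2 hold with $\Upsilon$ and $T$ replaced by*

$$\Upsilon_0=\beta_s+\kappa_s+B^2\exp\Big\{-\frac1{450\,\kappa_3^2}\Big\},\qquad T_0=\frac1{15(\beta_3+\kappa_3)} .$$

For $s=3$, the choice $b=T_0$ gives the Berry–Esseen bound $\sup_u|\mathsf P\{S<u\}-\Phi(u)|\le C\Upsilon_0$. At higher orders one must also estimate $\chi$ or $\bar\chi$ for the kernels at hand. Section 4 of MJM treats the chi-square statistic, the sample sum and the Dixon statistic.

## 5. Appendix – Proofs.

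For a function $f$ of $v$, or of $t$ alone, write

$$\|f\|=|f|+|\partial_tf|,$$

evaluated at the point under consideration. By the product rule, $\|fg\|\le\|f\|\,\|g\|$. Put

$$L=\beta_s+\kappa_s,\qquad \varepsilon=L^{1/r},\qquad y=\varepsilon(1+|v|)^3 .$$

Since $\beta_2=\kappa_2=1$, Hölder's inequality gives

$$\beta_{j+2}\le\varepsilon^j,\qquad \kappa_{j+2}\le\varepsilon^j\qquad(0\le j\le r). \tag{5.1}$$

Proposition 2.1 rests on two lemmas.

**Lemma A.1.** *We have $B\kappa_3\ge1/2$ and $\kappa_3\sqrt M\le0.3$. If $|t|\le T$ and $|\tau|\le\pi B$, then*

$$\|\Psi\|\le Ce^{-t^2/5-\tau^2/12}+CB\,e^{-(\sqrt M-|t|)^2/2}.$$

**Proof.** Write $V^*=V-V'$, where $V'$ is an independent copy of $V$. If $EV=0$, then

$$E|V^*|^3\le E(V^*)^2(|V|+|V'|)=2E|V|^3+2E|V|\,EV^2\le4E|V|^3 .$$

As $\xi_m^*$ is an integer, $2B^2=\sum E(\xi_m^*)^2\le\sum E|\xi_m^*|^3\le4B^3\kappa_3$. This is the first assertion.

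Next,

$$D(v)^2=\sum_mE\big(1-\cos(v\cdot Z_m^*)\big)=\frac12\sum_mE\big|1-e^{iv\cdot Z_m^*}\big|^2 .$$

In the first sum use $u^2/2-|u|^3/6\le1-\cos u\le u^2/2$, together with (2.1) and $|a+b|^3\le4(|a|^3+|b|^3)$. This gives

$$|v|^2-\tfrac83\big(\beta_3|t|^3+\kappa_3|\tau|^3\big)\le D(v)^2\le|v|^2. \tag{5.2}$$

In particular $\sqrt M\le0.3/\kappa_3\le0.6B$, so $|v|\le4B$ on the rectangle in the statement.

In the second sum use $|1-e^{i(a+b)}|\le|1-e^{ia}|+|1-e^{ib}|$ and Minkowski's inequality. This gives

$$D(0,\tau)\le D(t,\tau)+D(-t,0)\le D(t,\tau)+|t|. \tag{5.3}$$

On the rectangle, (5.2) and (5.3) yield respectively

$$D^2\ge \frac{t^2}2+\frac{\tau^2}5\quad\text{if }|\tau|\le\frac{0.3}{\kappa_3},\qquad\qquad D\ge\sqrt M-|t|\ge0\quad\text{otherwise}. \tag{5.4}$$

Finally, $|\psi_m|\le e^{-(1-|\psi_m|^2)/2}$, so $|\Psi|\le e^{-D^2/2}$ and $\prod_{l\ne m}|\psi_l|\le 2e^{-D^2/2}$. By (2.1) and the Cauchy–Schwarz inequality,

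$$\sum_m|\partial_t\psi_m|=\sum_m\big|EX_m(e^{iv\cdot Z_m}-1)\big|\le\sum_mE|X_m|\,|v\cdot Z_m|\le|v| .$$

Hence $\|\Psi\|\le(1+2|v|)e^{-D^2/2}$. This proves the lemma for $|v|\le1$. For $|v|>1$ apply (5.4), using $1+2|v|\le12B$ in its second case. □

**Lemma A.2.** (i) *For $1\le j<r$, the polynomials $K_j,P_j,G_j,W_j$ have degree at most $3j$ and coefficients bounded by $C\varepsilon^j$. In particular each of them satisfies $\|\cdot\|\le Cy^j$.*

(ii) *If $y\le1/2$, then $\|e^{|v|^2/2}\Psi-P\|\le Cy^r$.*

**Proof.** A partial derivative of $\log\psi_m$ of order $k$, $1\le k\le s$, is a fixed linear combination of products $\prod_l(\partial^{\alpha_l}\psi_m/\psi_m)$ with $\sum_l|\alpha_l|=k$. Where $|\psi_m-1|\le2/3$, it is therefore bounded by $C\prod_lE|Z_m|^{|\alpha_l|}\le CE|Z_m|^k$. By (5.1), at any point where $\max_m|\psi_m-1|\le2/3$,

$$|\partial^\alpha K|\le C\varepsilon^{|\alpha|-2}\qquad(2\le|\alpha|\le s). \tag{5.5}$$

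At the origin this gives (i) for $K_j$, because $j+2\le3j$. It follows for $P_j$ and $G_j$ from (2.3), and for $W_j$ from (2.4) by induction.

Let $y\le1/2$. Then $\varepsilon\le1$, and $r/s\ge1/3$ gives $E|Z_m|^2\le2L^{2/s}\le2\varepsilon^{2/3}$. On the disc of radius $|v|$ about the origin,

$$|\psi_m-1|\le\tfrac12|v|^2E|Z_m|^2\le y^{2/3}<\tfrac23,$$

so (5.5) holds throughout this disc. Define the remainder $K_r$ by

$$U:=K+|v|^2/2=K_1+\dots+K_{r-1}+K_r .$$

By (2.1) and Taylor's formula for $K$ and for $\partial_tK$,

$$\|K_r\|\le C\varepsilon^r(|v|^s+|v|^{s-1})\le Cy^r .$$

Thus $\|K_j\|\le Cy^j$ for all $1\le j\le r$, and $\|U\|\le Cy$. Submultiplicativity gives

$$\Big\|e^U-\sum_{k<r}\frac{U^k}{k!}\Big\|\le\|U\|^re^{\|U\|}\le Cy^r .$$

Multiply out the finite sum. By (2.3), the terms $K_{j_1}\cdots K_{j_k}/k!$ with $j_1+\dots+j_k<r$ add up to $P$. There are at most $C$ other terms, and each has $\|\cdot\|\le Cy^r$. Since $e^U=e^{|v|^2/2}\Psi$, this proves (ii). □

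**Proof of Proposition 2.1.** Let $J=\mathrm I\{|\tau|\le\pi B\}$. We claim that, for $|t|\le T$ and all real $\tau$,

$$\big\|J\Psi-e^{-|v|^2/2}P\big\|\le Cy^re^{-t^2/5-\tau^2/12}+CJB\,e^{-(\sqrt M-|t|)^2/2}. \tag{5.6}$$

If $y\le1/2$, then $|\tau|\le1/(2\varepsilon)\le1/(2\kappa_3)\le B$. So $J=1$, and (5.6) follows from Lemma A.2(ii). If $y>1/2$, then $1\le Cy^r$, and $\|P\|\le Cy^r$ by Lemma A.2(i). In this case (5.6) follows by bounding the two terms on the left separately, the first by Lemma A.1.

Recall that $y^r=L(1+|v|)^{3r}$. Integrating against $e^{-i\tau x}$, with differentiation in $t$ under the integral sign, we get for $|t|\le T$

$$\big\|\Theta-e^{-t^2/2}G\big\|\le CLe^{-t^2/8}+CB^2e^{-(\sqrt M-|t|)^2/2}\le C\Upsilon\rho(t). \tag{5.7}$$

The last step uses $(\sqrt M-|t|)^2\ge M/4+(\sqrt M/2-|t|)^2$. So far no smallness has been assumed.

Now let $\Upsilon\le c$ with $c$ small. Then $\varepsilon\le c^{1/r}\le1$, and (5.7) and Lemma A.2(i) give $|\Theta(0)-1|\le C(\Upsilon+\varepsilon)\le1/2$. By (2.2),

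$$\Theta(0)(\varphi-w)=\big(\Theta-e^{-t^2/2}G\big)-\big(\Theta(0)-G(0)\big)w+e^{-t^2/2}\big(G-G(0)W\big).$$

The first two terms have $\|\cdot\|\le C\Upsilon\rho(t)$, by (5.7) and $\|w\|\le Ce^{-t^2/8}$. For the third, (2.4) gives

$$G-G(0)W=-\sum_{j,k<r,\ j+k\ge r}G_k(0)W_j .$$

This polynomial has degree at most $3r$ and coefficients bounded by $C\varepsilon^r=CL$. So the third term obeys the same bound. □

We record two bounds for use in both theorems. First, Lemma A.2(i) with $\tau=0$ gives $|W-1|\le C\sum_{1\le j<r}y^j$. This is at most $1/2$ when $y$ is below a small constant, and at most $Cy^r$ otherwise. Therefore, for all $t$ and all $a\ge0$,

$$\big|w(t)-e^{-t^2/2}\big|\le\tfrac12e^{-t^2/2}+CLe^{-t^2/4},\qquad \int_{|t|\ge a}|w|\,dt\le C\big(e^{-a^2/2}+L\big). \tag{5.8}$$

Second, if $\Upsilon\le c$ with $c$ small, then $B\ge1/(2\varepsilon)\ge1$. The definition of $T$ and (5.1) then give

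$$e^{-T^2/2}\le C\beta_3^{\,r}+e^{-M/8}\le C\Upsilon,\qquad\text{and in particular } T\ge1. \tag{5.9}$$

From now on $c$ is fixed so that Proposition 2.1 and (5.9) hold when $\Upsilon\le c$.

**Proof of Theorem 3.1.** We use Esseen's inequality (Petrov (1975), Chapter V, §1) in the following form. Let $F$ be a distribution function, and let $H$ be a real differentiable function of bounded variation with $H(-\infty)=0$ and $H(\infty)=1$. If $\hat F,\hat H$ are their Fourier–Stieltjes transforms, then for every $b>0$, with an absolute constant $C$,

$$\sup|F-H|\le\frac1\pi\int_{-b}^b\Big|\frac{\hat F(t)-\hat H(t)}t\Big|\,dt+\frac{C}b\sup|H'| .$$

The coefficients of $W$ are bounded by $C(1+L)$, so $|\mathbb W|+|\mathbb W'|\le C(1+L)$. If $\Upsilon>c$, this already gives $\Delta\le C\Upsilon$. If $\Upsilon\le c$, Esseen's inequality and $T\ge1$ give

$$\Delta\le\int_{|t|\le T}\Big|\frac{\varphi-w}t\Big|\,dt+\int_{|t|\ge T}|w|\,dt+\chi(T,b)+\frac Cb .$$

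The first integral is at most $C\Upsilon$ by Proposition 2.1: for $|t|\le1$ use $\varphi(0)=w(0)$ and the bound on the derivative, and for $|t|>1$ use $\int\rho\le C$. The second integral is at most $C\Upsilon$ by (5.8) and (5.9). □

**Proof of Theorem 3.2.** Let $b=\pi\sigma/h$ and $a=\min(T,b)$. By Fourier inversion,

$$\frac\sigma h\,\mathsf P\{R=z\}=\frac1{2\pi}\int_{-b}^be^{-itu_z}\varphi(t)\,dt,\qquad \mathbb W'(u_z)=\frac1{2\pi}\int_{-\infty}^\infty e^{-itu_z}w(t)\,dt .$$

It therefore suffices to show that

$$\int_{|t|\le a}|\varphi-w|\,dt+\int_{|t|\ge a}|w|\,dt\le C\Upsilon. \tag{5.10}$$

Suppose first that $\Upsilon\le c$. Proposition 2.1 bounds the first integral. By (5.8), it remains to check that $e^{-a^2/2}\le C\Upsilon$. Let $t_0\in[0,a]$ be the distance from $T$ to $2b\mathbb Z$. The function $|\varphi|$ is even and $2b$-periodic, so $|\varphi(t_0)|=|\varphi(T)|$. Using (5.8), Proposition 2.1 at $t_0$ and at $T$, and (5.9), we obtain

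$$e^{-a^2/2}\le e^{-t_0^2/2}\le2|w(t_0)|+CL\le2|w(T)|+C\Upsilon\le3e^{-T^2/2}+C\Upsilon\le C\Upsilon .$$

Suppose now that $\Upsilon>c$. By (5.8), $\int|w|\le C(1+L)$, so (5.10) follows once we show that $\int_{-T}^T|\varphi|\le C(1+\Upsilon)$. By (2.2), $\varphi=\Theta+(1-\Theta(0))\varphi$. The quantities $\Theta$, $M$ and $T$ do not depend on $s$, so we may apply the first inequality of (5.7) with $s=3$, where $G=1$. For $|t|\le T$ this gives

$$|\varphi(t)|\le|\Theta(t)|+|1-\Theta(0)|\le e^{-t^2/2}+C(\beta_3+\kappa_3)+CB^2e^{-(\sqrt M-|t|)^2/2}.$$

The last term is at most $C\Upsilon\rho(t)$. Also $T\beta_3\le1/6$, and $T\kappa_3\le0.15$ by Lemma A.1. Integration over $|t|\le T$ completes the proof. □

**Proof of Corollary 4.1.** Write $\nu=4\sin^2(\theta/2)$. In Examples A, B and C, $|Ee^{i\theta\xi_m}|^2$ equals respectively

$$e^{-\upsilon p_m\nu},\qquad \big(1-\upsilon(1-\upsilon)\nu\big)^{\omega_m},\qquad \big(1+\upsilon(1-\upsilon)^{-2}\nu\big)^{-d_m}.$$

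Each is non-increasing in $|\theta|$ on $[0,\pi]$. Hence $M=D(0,0.3/\kappa_3)^2$, which is at least $0.018/\kappa_3^2$ by (5.2). It follows that $\Upsilon\le\Upsilon_0$ and $T\ge T_0$. □
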